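\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\newcommand{\gL}{\mathcal{L}}
\newcommand{\gR}{\mathcal{R}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gH}{\mathcal{H}}
\newcommand{\gK}{\mathcal{K}}
\newcommand{\HL}{H_{\gL}}
\newcommand{\HR}{H_{\gR}}
\newcommand{\HJ}{H_{\gJ}}
\newcommand{\HH}{H_{\gH}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cU}{\mathsf{U}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cG}{\mathsf{G}}
\newcommand{\cP}{\mathsf{P}}

\begin{document}
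\title{Heights of posets of Green's classes in finite transformation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Green's relation $\gK\in\{\gL,\gR,\gJ,\gH\}$, the $\gK$-height of a finite semigroup is the largest size of a chain of its $\gK$-classes. Fleischer and Kufleitner showed that the maximum $\gR$-height of a semigroup of transformations of $n$ points is $2^{\Theta(n)}$. For the $\gL$- and $\gJ$-heights they obtained an exponential lower bound and left the order of growth undetermined. We prove that both of these maxima are superexponential, and that they agree with the Bell number $B_n$ up to a factor $e^{O(n/\log n)}$. In particular, each is $\big((1+o(1))\,n/(e\log n)\big)^n$. The same estimate holds for semigroups with two generators, and for syntactic semigroups of binary languages accepted by $n$-state deterministic automata. It also holds for $\gR$-trivial semigroups, where the order of the error term is best possible. For $\gJ$-trivial semigroups, on the other hand, the maximum $\gL$-height is exactly $2^{n-1}$.
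\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Much of the structure of a semigroup $S$ is recorded by the inclusions among its principal ideals. With $S^1$ denoting $S$ with an identity adjoined, these inclusions give Green's preorders:
\begin{itemize}[leftmargin=*]
\item $u\leq_\gL v$ means that $S^1u\subseteq S^1v$;
\item $u\leq_\gR v$ means that $uS^1\subseteq vS^1$;
\item $u\leq_\gJ v$ means that $S^1uS^1\subseteq S^1vS^1$;
\item $u\leq_\gH v$ means that both $u\leq_\gL v$ and $u\leq_\gR v$.
\end{itemize}
For $\gK\in\{\gL,\gR,\gJ,\gH\}$, two elements are $\gK$-related when each lies below the other under $\leq_\gK$, and the $\gK$-classes form a poset. The largest size of a chain in this poset is the \emph{$\gK$-height} $H_\gK(S)$. We are concerned with how large the heights can be in a semigroup of transformations of a given set.

\begin{defn}
Let $\T_n$ be the monoid of all transformations of $[n]=\{1,\dots,n\}$, acting on the right. We write $h_\gK(n)$ for the maximum of $H_\gK(S)$ over all subsemigroups $S$ of $\T_n$.
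\end{defn}

Estimating $h_\gK(n)$ is the problem with which Fleischer and Kufleitner \cite{FK1,FK2} began the systematic study of heights. They were motivated by finite automata and by constructions, such as the Rhodes expansion \cite[Chapter XII]{Eil}, that depend on these parameters. They proved that $h_\gR(n)\leq2^n$, and they constructed semigroups with a fixed number of generators whose $\gL$-, $\gR$- and $\gJ$-heights are $\Omega(2^n/n^{9.5})$. This determines $h_\gR(n)$ up to a polynomial factor. For $h_\gL(n)$ and $h_\gJ(n)$ it leaves a gap between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. As far as we know, no superexponential lower bound has been found since.

Heights of abstract semigroups were subsequently studied by Miller \cite{Mil} and by Brookes and Miller \cite{BM}. The latter showed that the left and right heights of a finite semigroup can differ greatly: one always has $\HL(S)\leq2^{\HR(S)}-1$, and equality can occur. They also bounded the $\gJ$-height by the sum of the other two. Their results do not involve the number of points on which $S$ acts. Here we show that the disparity between left and right persists at the largest scale that $n$ points allow.

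Section \ref{sec:prelim} collects the facts we need, and Section \ref{sec:upper} gives upper bounds. The central construction is in Section \ref{sec:colour}, and in Section \ref{sec:two} we simulate it with two generators. The following results are then proved in Section \ref{sec:main}. In them, $B_n$ is the number of partitions of $[n]$, and logarithms are natural.
\begin{itemize}[leftmargin=*]
\item For $\gK\in\{\gL,\gJ\}$ we have $\log h_\gK(n)=\log B_n+O(n/\log n)$. In particular,
$$h_\gK(n)=\Big((1+o(1))\frac{n}{e\log n}\Big)^n.$$
\item Among $\gR$-trivial subsemigroups of $\T_n$, whose $\gR$-heights are at most $\binom n2+1$, the maximum $\gL$- and $\gJ$-heights are $B_ne^{-\Theta(n/\log n)}$.
\item The first estimate remains true for subsemigroups with two generators, and for syntactic semigroups of binary languages accepted by deterministic automata with $n$ states.
\end{itemize}
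We end, in Section \ref{sec:jtrivial}, by showing that the maximum $\gL$-height of a $\gJ$-trivial subsemigroup of $\T_n$ is exactly $2^{n-1}$.

\section{Preliminaries}\label{sec:prelim}

All semigroups are finite. Maps are written on the right and composed from left to right. The \emph{degree} of a transformation semigroup is the number of points on which it acts, and it can always be increased by adding fixed points. A \emph{$\gK$-chain} is a sequence that is strictly decreasing under $\leq_\gK$. A semigroup is \emph{$\gK$-trivial} if its $\gK$-classes are singletons. A finite semigroup is $\gJ$-trivial exactly when it is both $\gL$- and $\gR$-trivial.

We use two facts from \cite{BM}. The first is part of Proposition 5.1 there. The second combines Propositions 3.5 and 4.2 with Theorem 6.7.

\begin{lem}\label{lem:BM}
Let $S$ be a finite semigroup.
\begin{enumerate}[leftmargin=*]
\item If $T$ is a homomorphic image of $S$, then $\HL(T)\leq\HL(S)$.
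\item $\HL(S)\leq\HJ(S)\leq\HL(S)+\HR(S)-1$.
\end{enumerate}
\end{lem}

A transformation $s$ of a totally ordered set is \emph{decreasing} if $qs\leq q$ for all $q$. The next lemma is standard; compare \cite{BF}.

\begin{lem}\label{lem:decreasing}
A subsemigroup $S$ of $\T_n$ is $\gR$-trivial if and only if the points can be relabelled so that every element of $S$ is decreasing. In this case $\HR(S)\leq\binom n2+1$.
\end{lem}

\begin{proof}
Suppose that all elements are decreasing. If $us\neq u$, then $\sum_q qus<\sum_q qu$. These sums lie between $n$ and $n+\binom n2$, so $S$ is $\gR$-trivial and the bound holds.

Conversely, let $S$ be $\gR$-trivial, and suppose that $ps=q$ and $qt=p$ with $s,t\in S$. Let $e$ be the idempotent power of $st$. Then $pe=p$ and $es\,\gR\,e$, so $es=e$ and $q=pes=p$. Hence the relation $p\in qS^1$ is a partial order on the points, and any linear extension of it will do.
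\end{proof}

For the Bell numbers we need Dobi\'nski's formula $B_n=e^{-1}\sum_{k\geq0}k^n/k!$ and the estimate
\begin{equation}\label{eq:bell}
\log B_n=n\log n-n\log\log n-n+\frac{n\log\log n}{\log n}+O\Big(\frac n{\log n}\Big);
\end{equation}
see \cite[Section 6.2]{dB}.

\begin{lem}\label{lem:estimate}
If $k$ and $N$ are integers with
$$k=\frac n{\log n}+O\Big(\frac n{\log^2n}\Big)\quad\text{and}\quad N=n-\frac n{\log n}+O\Big(\frac n{\log^2n}\Big),$$
then $\log(k!\,k^{N-k})=\log B_n+O(n/\log n)$.
\end{lem}

\begin{proof}
Since $(k/e)^k\leq k!\leq k^k$, we have $\log(k!\,k^{N-k})=N\log k+O(k)$. Also, $\log k=\log n-\log\log n+O(1/\log n)$. Multiply out and compare with \eqref{eq:bell}.
\end{proof}

\section{$\gK$-heights and Degree}\label{sec:upper}

Our general upper bounds are elementary. Part (1) below is from \cite{FK1}, and part (2) is the same argument with kernels in place of images.

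\begin{prop}\label{prop:upper}
For every subsemigroup $S$ of $\T_n$, the following hold.
\begin{enumerate}[leftmargin=*]
\item $\HR(S)\leq2^n$.
\item $\HL(S)\leq B_n$.
\item $\HL(S)\leq\HJ(S)\leq\HL(S)+2^n$.
\item $\HH(S)\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $u=vs$, and that $u$ and $v$ have the same image. Then $s$ permutes this image, say with order $r$. Thus $v=us^{r-1}$, and $u\,\gR\,v$. So the terms of an $\gR$-chain have distinct images.

(2) Suppose that $u=sv$, and that $u$ and $v$ have the same kernel. Then $pv=qv$ if and only if $(ps)v=(qs)v$, so $s$ induces a permutation of the kernel classes of $v$, say of order $r$. Thus $v=s^{r-1}u$, and $u\,\gL\,v$. So the terms of an $\gL$-chain have distinct kernels.

(3) This follows from (1) and Lemma \ref{lem:BM}(2).

(4) If $u\leq_\gH v$ and the two have the same rank, then they have the same image and the same kernel. Hence $u\,\gH\,v$ by the arguments above.
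\end{proof}

The monoid $\T_n$ has a chain of $n$ idempotents, so $h_\gH(n)=n$. For $\gR$-trivial semigroups, part (2) can be improved.

\begin{prop}\label{prop:Rupper}
If $S$ is an $\gR$-trivial subsemigroup of $\T_n$, then
$$\HL(S)\leq(n^2+1)\max_{k\in[n]}k^{n-k}\leq B_ne^{-(1+o(1))n/\log n}.$$
\end{prop}

\begin{proof}
We may assume that all elements of $S$ are decreasing. For $u\in S$ and $y\in[n]$, let $\mu_y(u)$ be the least point of $yu^{-1}$, or $n+1$ if this set is empty. If $q(su)=y$, then $qs\in yu^{-1}$ and $qs\leq q$. Hence $\mu_y(su)\geq\mu_y(u)$. It follows that the tuple $(\mu_1,\dots,\mu_n)$ changes at most $n^2$ times along an $\gL$-chain. A tuple with exactly $k$ entries in $[n]$ determines the image of $u$ and the values of $u$ at $k$ points, so it is shared by at most $k^{n-k}$ transformations. This proves the first inequality.

The function $(n-x)\log x$ is concave with derivative $n/x-1-\log x$, so the maximum occurs at some $k\sim n/\log n$. For this $k$, the formulae of Dobi\'nski and Stirling give $k^{n-k}\leq eB_nk!/k^k=B_ne^{-k+O(\log k)}$.
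\end{proof}

\section{Colourings and Admissible Transformations}\label{sec:colour}

A transformation acts on the colourings of a set by making each point copy the colour of its image. We shall order colourings lexicographically, with higher colours more significant, and count down through them in the manner of an odometer. When a digit of an odometer changes, the lower digits are reset. The difficulty is that a transformation can also be applied to colourings for which it was not intended. It might then reset the lower digits without changing a higher one, and so undo earlier steps. Condition (A3) below prevents this.

\begin{con}\label{con:A}
Let $2\leq k\leq N$. Let $Q$ consist of the \emph{sinks} $z_1,\dots,z_{k-1}$ and the \emph{cells} $1,\dots,N$, and let $W$ be the set of the last $k$ cells. For $2\leq d\leq k$, a transformation $s$ of $Q$ is \emph{admissible of level $d$} if it fixes every sink and satisfies the following conditions.
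\begin{enumerate}[label=(A\arabic*)]
\item No cell is mapped to a sink $z_j$ with $j\geq d$.
\item If a cell $i$ is mapped to a cell $x\neq i$, then $x<i$ and $xs\neq x$.
\item At least $d$ cells of $W$ are moved by $s$.
\end{enumerate}
Let $\A(N,k)$ be the monoid generated by the admissible transformations of all levels.
\end{con}

If the sinks are placed before the cells, then every admissible transformation is decreasing. Thus $\A(N,k)$ is $\gR$-trivial, and its degree is $N+k-1$.

A \emph{colouring} is a map $\gamma:Q\to[k]$ with $z_j\gamma=j$ for every sink $z_j$. If $s\in\A(N,k)$, then the composite $s\gamma$ is again a colouring. The \emph{weight} of the colour $j$ is
$$w_j(\gamma)=\sum_{i\in[N],\ i\gamma=j}2^{N-i},$$
and it determines the set of cells of that colour. We totally order the colourings by writing $\gamma\prec\gamma'$ when $(w_k(\gamma),\dots,w_1(\gamma))$ is lexicographically smaller than the corresponding tuple for $\gamma'$.

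A colouring is \emph{tight} if each colour occurs exactly once in $W$. There are $M=k!\,k^{N-k}$ tight colourings, and we list them as
$$\tau_1\succ\tau_2\succ\dots\succ\tau_M.$$

\begin{lem}\label{lem:weight}
Let $s$ be admissible of level $d$, let $\gamma$ be any colouring, and let $j\geq d$. Then $w_j(s\gamma)\leq w_j(\gamma)$. The inequality is strict if $s$ moves a cell $i$ with $i\gamma=j$.
\end{lem}

\begin{proof}
Let $I$ and $I'$ be the sets of cells of colour $j$ under $\gamma$ and $s\gamma$, respectively. By (A1) and (A2), each $i\in I'$ is of one of two kinds. Either $i\in I$ and $is=i$, or else $is$ is a cell of $I$ that is smaller than $i$ and is moved by $s$.

If $s$ fixes $I$ pointwise, then the second kind does not occur, and $I'=I$. Otherwise, let $x$ be the least cell of $I$ moved by $s$. Every $i\in I'$ with $i\leq x$ is of the first kind, so it lies in $I\setminus\{x\}$. The cells greater than $x$ have total weight less than $2^{N-x}$. Therefore $w_j(s\gamma)<w_j(\gamma)$.
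\end{proof}

The next lemma is the key point. It does not require $\gamma$ to be tight.

\begin{lem}\label{lem:monotone}
If $\tau$ is tight, $\gamma\preceq\tau$, and $s$ is admissible, then $s\gamma\prec\tau$. Consequently, $v\tau\preceq\tau$ for all $v\in\A(N,k)$.
\end{lem}

\begin{proof}
Let $s$ have level $d$, and put $\pi=(w_k,\dots,w_d)$. By Lemma \ref{lem:weight},
$$\pi(s\gamma)\leq\pi(\gamma)\leq\pi(\tau)$$
in the lexicographic order. It suffices to show that one of these inequalities is strict.

Suppose that $\pi(\gamma)=\pi(\tau)$. Then $\gamma$ and $\tau$ have the same cells of colour at least $d$. So exactly $d-1$ cells of $W$ have colour less than $d$ under $\gamma$. By (A3), $s$ moves a cell whose colour is at least $d$. Hence the first inequality is strict, by Lemma \ref{lem:weight}.
\end{proof}

We now show that each tight colouring can be taken to the next. Fix $t<M$, and write $\tau=\tau_t$ and $\tau'=\tau_{t+1}$. Let $d$ be the greatest colour with $w_d(\tau)\neq w_d(\tau')$. The cells of colour $1$ are determined by the others, so $d\geq2$. Let $x$ be the least cell that has colour $d$ under exactly one of $\tau$ and $\tau'$. Since $w_d(\tau)>w_d(\tau')$, we have $x\tau=d$ and $x\tau'<d$. Define $s_t$ to fix the sinks and to act on the cells by
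\begin{equation}\label{eq:step}
is_t=\begin{cases}
i&\text{if $i\tau'>d$, or if $i\tau'=d$ and $i<x$,}\\
x&\text{if $i\tau'=d$ and $i>x$,}\\
z_j&\text{if $i\tau'=j<d$.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:step}
With this notation, the following hold.
\begin{enumerate}[leftmargin=*]
\item The transformation $s_t$ is admissible of level $d$, and $s_t\tau_t=\tau_{t+1}$. It maps $x$ to a sink, and it maps some cell of $W$ to $x$.
\item Taken in decreasing order, the cells of $W$ that $s_t$ maps to sinks go to $z_1,\dots,z_{d-1}$. Every other cell that is mapped to a sink goes to $z_{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equality $s_t\tau=\tau'$ and condition (A1) are immediate from the choice of $d$ and $x$. As $x\tau'<d$, the cell $x$ goes to a sink, and (A2) follows.

Let $y$ be the cell of $W$ with $y\tau'=d$, so that $y\neq x$. If $y<x$, then $y\tau=d=x\tau$, and $x\in W$ because $W$ is a final segment. This contradicts the tightness of $\tau$. Hence $y>x$ and $ys_t=x$. The $d-1$ cells of $W$ whose colour under $\tau'$ is less than $d$ are moved too, which gives (A3).

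(2) Consider the tight colourings that agree with $\tau'$ on the sets of cells of colours $d,\dots,k$. All of them are smaller than $\tau$, so $\tau'$ is the greatest of them. The greatest one gives colour $d-1$ to all remaining cells outside $W$. It gives the colours $d-1,\dots,1$ to the remaining cells of $W$, taken in increasing order.
\end{proof}

\begin{thm}\label{thm:chain}
If a subsemigroup $S$ of $\A(N,k)$ contains $s_1,\dots,s_{M-1}$, then $\HL(S)\geq M-1$. Moreover, $\HL(\A(N,k))\geq M=k!\,k^{N-k}$.
\end{thm}

\begin{proof}
Let $u_1$ be the identity, and put $u_{t+1}=s_tu_t$. Then $u_t\tau_1=\tau_t$ for all $t\leq M$. If $u_t=vu_{t+1}$ with $v\in\A(N,k)$, then Lemma \ref{lem:monotone} gives $\tau_t=v\tau_{t+1}\preceq\tau_{t+1}$, which is false. Thus $(u_1,\dots,u_M)$ is an $\gL$-chain of $\A(N,k)$, and $(u_2,\dots,u_M)$ is an $\gL$-chain of $S$.
\end{proof}

\begin{ex}
Let $N=k=3$, and write a map as the list of its values on the cells. The tight colourings and the steps between them are
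$$321\xrightarrow{(1,z_1,2)}312\xrightarrow{(z_2,1,z_1)}231\xrightarrow{(z_1,2,1)}132\xrightarrow{(z_2,z_1,2)}213\xrightarrow{(z_1,1,3)}123.$$
The steps have levels $2,3,2,3,2$.
\end{ex}

\section{Simulation by Two Generators}\label{sec:two}

The aim of this section is to obtain the chain of Theorem \ref{thm:chain} with two generators. Each point that is spent on the simulation costs a factor of about $n/\log n$ in the final bound, so only $O(n/\log^2n)$ points can be spared. We therefore let several small automata, running in parallel, check that a word encodes an admissible transformation. Checking a long computation in this way goes back to Kozen \cite{Koz}. The use of auxiliary points to make any departure from a program irreversible is the idea behind the token machines of \cite{FK1}.

\begin{defn}
A \emph{monitor} is a partial deterministic finite automaton with a \emph{base state} $o$, such that no letter is defined both at $o$ and at another state. It \emph{accepts} a non-empty word if that word labels a path from $o$ to $o$.
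\end{defn}

Let $a$ be a permutation and $b$ a transformation of a finite set $Y$, and let $R$ be a multiple of the order of $a$. For $e\in\Z_R$, put $b_e=a^eba^{-e}$. For a word $\mathbf e=e_1\dots e_l$ over $\Z_R$, put $b_{\mathbf e}=b_{e_1}\cdots b_{e_l}$.

\begin{lem}\label{lem:monitor}
Let $m_1,\dots,m_r$ have least common multiple $R$. For each $\nu\in[r]$, let a monitor over the alphabet $\Z_{m_\nu}$ be given, with $K_\nu$ states. Let $V$ be the set of all $b_{\mathbf e}$ such that, for every $\nu$, the reduction of $\mathbf e$ modulo $m_\nu$ is accepted by the $\nu$th monitor, and assume that $V\neq\emptyset$. Then $V$ is a semigroup, and $a$ and $b$ extend to a set of $|Y|+1+\sum_\nu K_\nu m_\nu$ points in such a way that the semigroup $T$ they generate satisfies $\HL(T)\geq\HL(V)$.
\end{lem}

\begin{proof}
Adjoin a point $\bot$ that is fixed by $a$ and $b$. For each $\nu$, adjoin the pairs $(q,f)$, where $q$ is a state of the $\nu$th monitor and $f\in\Z_{m_\nu}$. Set
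$$(q,f)a=(q,f+1)\quad\text{and}\quad(q,f)b=\begin{cases}(q\cdot f,f)&\text{if $q\cdot f$ is defined,}\\ \bot&\text{otherwise.}\end{cases}$$
We call the $r$ points $(o,0)$ the \emph{base points}. Note that $a^R$ is still the identity.

Consider a word $a^{f_1}b\,a^{f_2}b\cdots a^{f_l}b\,a^{f_{l+1}}$, and put $e_i=f_1+\dots+f_i\in\Z_R$ and $\mathbf e=e_1\dots e_l$. On $Y$ this word acts as $b_{\mathbf e}a^{e_{l+1}}$. It fixes all the base points if and only if $e_{l+1}=0$ and either $l=0$ or every monitor accepts the reduction of $\mathbf e$. Let $U$ be the subsemigroup of $T$ represented by the words with $l\geq1$ that fix all the base points. Restriction to $Y$ maps $U$ onto $V$. Hence $V$ is a semigroup, and $\HL(U)\geq\HL(V)$ by Lemma \ref{lem:BM}(1).

Let $v\in U$ be represented by such a word. We claim that each base point is its own only preimage under $v$. Indeed, a preimage must be a pair $(q,f)$ belonging to the same monitor. We have $f=0$ because $e_{l+1}=0$. The letter $e_1$ is then defined at both $q$ and $o$, so $q=o$.

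Now suppose that $u=tv$, with $u,v\in U$ and $t\in T$. By the claim, $t$ fixes all the base points. Hence either $t\in U$, or $t$ is a power of $a^R$ and $u=v$. So the preorder $\leq_\gL$ of $U$ is the restriction of that of $T$, and $\HL(T)\geq\HL(U)$.
\end{proof}

We apply this lemma to the following pair of transformations.

\begin{con}\label{con:ab}
Let $p_1,\dots,p_6$ be distinct primes greater than $5$, and let $R=50p_1\cdots p_6$. Let $Y$ be the disjoint union of
$$X=\Z_{p_1p_2p_3},\qquad Z=\Z_{p_4p_5p_6}\qquad\text{and}\qquad C=\Z_5.$$
Let $a$ subtract $1$ in each of these groups. Let $b$ map $0_X\mapsto0_C$, $1_C\mapsto0_X$ and $2_C\mapsto0_Z$, and fix all other points. Write $x(e)$, $z(e)$ and $c(e)$ for the images of $e\in\Z_R$ in $X$, $Z$ and $C$. Then $b_e$ moves just three points:
\begin{equation}\label{eq:be}
c(e)+1\mapsto x(e),\qquad x(e)\mapsto c(e),\qquad c(e)+2\mapsto z(e).
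\end{equation}

The \emph{coordinates} of a point of $X$ are its least non-negative residues modulo $p_1$, $p_2$ and $p_3$. Order $X$ lexicographically by coordinates, and let $\top$ be its greatest point. Let $\kappa\in[p_1]$ be such that $k=\kappa p_2p_3-1$ is at most $|Z|$, and put $N=|X|-1$. We embed the set $Q$ of Construction \ref{con:A} in $Y$. The cells are the points of $X\setminus\{\top\}$, in increasing order, and $z_j$ is the residue of $j$ in $Z$. Thus $W$ consists of the cells whose first coordinate is at least $p_1-\kappa$.
\end{con}

We introduce sixteen \emph{commands}:
$$\cS,\quad\cE,\quad\cD,\quad\cP,\quad\cU_{\phi,\varepsilon},\quad\cG_{\phi,\varepsilon}\qquad(\phi\in\{1,2,3\},\ \varepsilon\in\{0,1\}).$$
The letters stand for start, end, deliver, place, uplift and gather. A command with $\varepsilon=1$ is \emph{marked}. Identify the commands with distinct residues modulo $50$, so that modulo $5$ each $\cU$ is $2$, the command $\cP$ is $4$, and the other nine are $0$. The command of a letter $e\in\Z_R$, if it has one, is its residue modulo $50$. It determines $c(e)$. By the Chinese remainder theorem, the command, $x(e)$ and $z(e)$ can be prescribed independently.

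\begin{defn}
A \emph{sweep} is a word over $\Z_R$ that satisfies the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item Every letter has a command. With subscripts omitted, the commands spell a word in
$$\cS\,\{\cU\cD,\cG\}^*\,\cU\cD\cP\,(\cU\cD)^*\,\cE.$$
The first $\cU$ is marked, and at least one $\cG$ is marked.
\item If $e$ has command $\cS$ or $\cE$, then $x(e)=\top$. Otherwise, let $e'$ be the preceding letter. If $e$ has command $\cD$ or $\cP$, then $x(e)=x(e')$. If $e$ has command $\cU_{\phi,\varepsilon}$ or $\cG_{\phi,\varepsilon}$, then $x(e)$ agrees with $x(e')$ in the coordinates before the $\phi$th and is smaller in the $\phi$th; moreover, $x(e)\in W$ when $\varepsilon=1$.
\item If $e$ has command $\cD$, then $z(e)$ is the residue of the number of marked $\cU$s that precede $e$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:sweep}
For every sweep $\mathbf e$, the transformation $b_{\mathbf e}$ maps $Q$ into $Q$, and its restriction to $Q$ is admissible. Each of $s_1,\dots,s_{M-1}$ is such a restriction.
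\end{lem}

\begin{proof}
The sinks are fixed by every $b_e$. Put a token on each cell, and follow the tokens using \eqref{eq:be}. Divide the sweep into blocks $\cS$, $\cU\cD$, $\cG$, $\cP$ and $\cE$. By (S2), the blocks $\cU\cD$ and $\cG$ visit a strictly decreasing sequence of cells. The following description shows inductively that, between blocks, there are no tokens on $\top$ or on $C\setminus\{0_C\}$.
\begin{itemize}[leftmargin=*]
\item The blocks $\cS$ and $\cE$ move no tokens.
\item In a block $\cU\cD$ at the cell $i$, the letter $\cU$ takes the token from $i$ to $2_C$. The letter $\cD$ then takes it to the point of $Z$ specified by (S3). No other token moves.
\item A block $\cG$ at the cell $i$ takes the token from $i$ to $0_C$, and moves no other token.
\item The block $\cP$ takes all the tokens on $0_C$ to the cell $x$ that has just been vacated, and moves no other token. All later blocks leave these tokens on $x$.
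\end{itemize}
Let $d-1\geq1$ be the number of marked $\cU$s. Together with a marked $\cG$, they visit $d$ distinct cells of $W$, so $d\leq k$. A cell visited by $\cU\cD$ is mapped to $z_j$, where $j\in[d-1]$ is the number of marked $\cU$s up to that stage. A cell visited by $\cG$ is greater than $x$ and is mapped to $x$, while $x$ itself goes to a sink. All other cells are fixed. Thus the restriction to $Q$ is admissible of level $d$.

To obtain $s_t$, begin with $\cS$ and visit the cells moved by $s_t$ in decreasing order. Use $\cU\cD$ at the cells mapped to sinks, and $\cG$ at the cells mapped to the cell $x$ of \eqref{eq:step}. Insert $\cP$ after the block at $x$, and finish with $\cE$. Mark exactly those $\cU$s and $\cG$s that visit $W$, and choose the remaining data as (S2) and (S3) require. By Lemma \ref{lem:step}, the result is a sweep, and it acts on $Q$ as $s_t$.
\end{proof}

\begin{thm}\label{thm:simulate}
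With the notation of Construction \ref{con:ab}, let $p=\max_\nu p_\nu$. There is a transformation semigroup $T=\langle a,b\rangle$ of degree $|X|+|Z|+O(p^2)$ such that
$$\HL(T)\geq k!\,k^{N-k}-1.$$
The generator $a$ is a permutation with $O(p)$ cycles. Apart from one fixed point and one $5$-cycle, each of these has length at least $\min_\nu p_\nu$. The implied constants are absolute.
\end{thm}

\begin{proof}
For $\nu\in[6]$ we define a monitor over $\Z_{m_\nu}$, where $m_\nu=50p_\nu$. It sees the command of each letter and its residue modulo $p_\nu$. Only letters with command $\cS$ are defined at the base state, and they are defined nowhere else. The monitor returns to the base state exactly when it reads $\cE$. In between it checks (S1), which needs a bounded amount of memory, and it stores one residue modulo $p_\nu$. A failed check is an undefined transition.

For $\nu\leq3$, the stored residue is the $\nu$th coordinate of $x(e')$, where $e'$ is the preceding letter. The monitor checks the requirements of (S2) on that coordinate. Membership of $W$ depends only on the first coordinate, so it is checked by the first monitor. For $\nu\geq4$, the stored residue is the number of marked $\cU$s read since the last $\cS$, and the monitor checks (S3) modulo $p_\nu$.

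Each monitor has $O(p)$ states, and the words accepted by all six are exactly the concatenations of sweeps. Let $V$ and $T$ be as in Lemma \ref{lem:monitor}. By Lemma \ref{lem:sweep}, restriction to $Q$ maps $V$ onto a subsemigroup of $\A(N,k)$ that contains $s_1,\dots,s_{M-1}$. Hence $\HL(T)\geq\HL(V)\geq M-1$, by Lemma \ref{lem:BM}(1) and Theorem \ref{thm:chain}. Finally, the cycles of $a$ are $X$, $Z$, $C$, $\{\bot\}$, and one cycle of length $m_\nu$ for each state of the $\nu$th monitor.
\end{proof}

\section{Asymptotic Bounds on $\gK$-heights}\label{sec:main}

We can now prove the main results.

\begin{thm}\label{thm:main}
Whenever $2\leq k\leq(n+1)/2$, we have
$$k!\,k^{n-2k+1}\leq h_\gL(n)\leq B_n\quad\text{and}\quad h_\gL(n)\leq h_\gJ(n)\leq h_\gL(n)+2^n.$$
Consequently, $h_\gJ(n)/h_\gL(n)\to1$, and for $\gK\in\{\gL,\gJ\}$ we have
$$\log h_\gK(n)=\log B_n+O\Big(\frac n{\log n}\Big)\quad\text{and}\quad h_\gK(n)^{1/n}\sim\frac n{e\log n}.$$
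\end{thm}

\begin{proof}
The monoid $\A(n-k+1,k)$ has degree $n$, so the first inequality follows from Theorem \ref{thm:chain}. The others follow from Proposition \ref{prop:upper}. For the remaining statements, take $k=\lceil n/\log n\rceil$ and apply Lemma \ref{lem:estimate} and \eqref{eq:bell}.
\end{proof}

The monoids used in this proof are $\gR$-trivial. Within that class, the order of the error term is correct.

\begin{thm}\label{thm:Rtrivial}
For $\gK\in\{\gL,\gJ\}$, the maximum $\gK$-height of an $\gR$-trivial subsemigroup of $\T_n$ is $B_ne^{-\Theta(n/\log n)}$.
\end{thm}

\begin{proof}
The lower bound was obtained in the proof of Theorem \ref{thm:main}. For $\gL$, the upper bound is Proposition \ref{prop:Rupper}. By Lemmas \ref{lem:BM}(2) and \ref{lem:decreasing}, the $\gJ$-height exceeds the $\gL$-height by at most $\binom n2$.
\end{proof}

Next we show that two generators suffice.

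\begin{thm}\label{thm:two}
For $\gK\in\{\gL,\gJ\}$, the maximum $\gK$-height of a subsemigroup of $\T_n$ with two generators is $B_ne^{O(n/\log n)}$.
\end{thm}

\begin{proof}
The $O$-term here may have either sign. In view of Proposition \ref{prop:upper}, it is enough to prove the lower bound for the $\gL$-height when $n$ is large.

The prime number theorem with its classical error term \cite[Theorem 6.9]{MV} shows that, for all large $y$, the interval $[y-y/\log^2y,\,y]$ contains at least three primes. Choose $p_1,p_2,p_3$ in this interval for $y=(n-n/\log n-n^{3/4})^{1/3}$, and choose $p_4,p_5,p_6$ in it for $y=(n/\log n)^{1/3}$. For large $n$ the two intervals are disjoint. Put $\kappa=\lfloor|Z|/(p_2p_3)\rfloor$, which lies in $[p_1]$. Then
$$N=n-\frac n{\log n}+O\Big(\frac n{\log^2n}\Big)\quad\text{and}\quad k=|Z|+O(n^{2/3})=\frac n{\log n}+O\Big(\frac n{\log^2n}\Big).$$
The semigroup $T$ of Theorem \ref{thm:simulate} has degree at most $n-n^{3/4}+O(n^{2/3})\leq n$. By Lemma \ref{lem:estimate}, its $\gL$-height is at least $B_ne^{-O(n/\log n)}$.
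\end{proof}

The syntactic semigroup of a regular language is the transition semigroup of its minimal deterministic automaton.

\begin{cor}\label{cor:language}
Let $\gK\in\{\gL,\gJ\}$. Among languages over a two-letter alphabet that are accepted by deterministic automata with at most $n$ states, the maximum $\gK$-height of the syntactic semigroup is $B_ne^{O(n/\log n)}$.
\end{cor}

\begin{proof}
Again only the lower bound for $\gL$ needs proof. Let $T=\langle a,b\rangle$ be as in the proof of Theorem \ref{thm:two}, acting on the set $\Omega$. The permutation $a$ has $r=O(n^{1/3})$ cycles, and all but two of them have length at least $n^{1/4}$. There are $(1+o(1))2^m/m$ primitive cyclic binary words of length $m$. So, for large $n$, we can label the cycles with pairwise distinct primitive cyclic binary words. Declare the points labelled $1$ to be accepting. Any two points of $\Omega$ are then distinguished by some power of $a$.

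Adjoin states $y_1,\dots,y_r$, with $y_1$ initial. Let $y_ia=y_{\min(i+1,r)}$, and let $y_ib$ be a point of the $i$th cycle. The resulting automaton has at most $n$ states, and all of them are reachable. In its minimal quotient, the points of $\Omega$ remain distinct and form an invariant set. Hence the syntactic semigroup maps onto $T$, and Lemma \ref{lem:BM}(1) applies.
\end{proof}

We have not determined the size of the error term in Theorem \ref{thm:main}. In particular, we do not know whether $h_\gL(n)\leq B_ne^{-cn/\log n}$ for some $c>0$ and all large $n$, as is the case for $\gR$-trivial semigroups.

\section{$\gJ$-trivial Semigroups}\label{sec:jtrivial}

The bound $\HL(S)\leq2^{\HR(S)}-1$ is already attained by $\gJ$-trivial semigroups, by the dual of \cite[Theorem 6.3]{BM}. One might therefore expect Theorem \ref{thm:Rtrivial} to extend to this smaller class. It does not.

\begin{prop}\label{prop:Jupper}
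If $S$ is a $\gJ$-trivial subsemigroup of $\T_n$, then $\HL(S)\leq2^{n-1}$.
\end{prop}

\begin{proof}
We may assume that all elements of $S$ are decreasing. Let $(u_1,\dots,u_m)$ be an $\gL$-chain, and choose $v_t\in S$ with $u_{t+1}=v_tu_t$. Let $f_i$ be the number of $t$ for which $u_t$ and $u_{t+1}$ differ somewhere on $[i]$. Then $f_1=0$ and $f_n=m-1$. It therefore suffices to show that $f_i\leq2f_{i-1}+1$ for $i\geq2$.

The chain splits into $f_{i-1}+1$ runs of consecutive terms that agree on $[i-1]$. We show that the value at $i$ changes at most once within each run. Let $\theta$ be the common restriction to $[i-1]$ of the terms of a run. Each multiplier $v$ used within the run satisfies $(qv)\theta=q\theta$ for all $q<i$, and so does any product of such multipliers. If $v$ fixes $i$, then it does not change the value at $i$. Otherwise the new value is $(iv)\theta$.

Suppose that $v$ and $v'$ are used within the run and both move $i$. Let $e$ be the idempotent power of $vv'$. Since $e\in S^1v'e$ and $S$ is $\gL$-trivial, we have $v'e=e$. It follows that $e\in S^1ve$, so $ve=e$ as well. Therefore
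$$(iv)\theta=(ive)\theta=(ie)\theta=(iv'e)\theta=(iv')\theta.$$
So the value at $i$ is constant after the first step of the run whose multiplier moves $i$.
\end{proof}

The bound is attained by a binary counter. The transformations we use for it are essentially those of the reversal of an automaton of Masopust and Thomazo \cite{MT}.

\begin{thm}\label{thm:Jtrivial}
The maximum $\gL$-height of a $\gJ$-trivial subsemigroup of $\T_n$ is $2^{n-1}$. The maximum $\gJ$-height lies between $2^{n-1}$ and $2^{n-1}+\binom n2$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:Jupper} and Lemmas \ref{lem:BM}(2) and \ref{lem:decreasing}, we need only find a $\gJ$-trivial example with an $\gL$-chain of length $2^{n-1}$.

Let $P$ consist of the decreasing $s\in\T_n$ such that $qs^{-1}=\{q\}$ for every fixed point $q\neq1$ of $s$. A point fixed by a product of decreasing maps is fixed by every factor. Hence $P$ is a monoid, and it is $\gR$-trivial by Lemma \ref{lem:decreasing}.

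To see that $P$ is $\gL$-trivial, suppose that $v=tu$ and $u=sv$ in $P$. Let $e$ be the idempotent power of $st$, so that $eu=u$. Let $F$ be the set of fixed points of $e$ other than $1$. Then $e$ maps all points outside $F$ to $1$. Also, $t$ fixes $F$ pointwise and maps no other point into $F$. Hence $te=e$, and $v=teu=eu=u$.

For $2\leq x\leq n$, let $g_x\in P$ fix the points less than $x$, map $x$ to $1$, and map the points greater than $x$ to $x$. If $I\subseteq\{2,\dots,n\}$ has greatest element $x$, then
$$Ig_x^{-1}=(I\setminus\{x\})\cup\{x+1,\dots,n\}.$$
Passing from $I$ to this set reduces $\sum_{i\in I}2^{n-i}$ by exactly $1$. Starting from $I_1=\{2,\dots,n\}$ and iterating, we thus obtain all $2^{n-1}$ subsets $I_1,I_2,\dots$ of $\{2,\dots,n\}$. Let $u_1$ be the identity, and put $u_{t+1}=g_{\max I_t}u_t$ for $t<2^{n-1}$. Then $I_1u_t^{-1}=I_t$, so the $u_t$ are distinct. As $P$ is $\gL$-trivial, they form an $\gL$-chain.
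\end{proof}

\end{document}
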